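\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage{bm}
\usepackage{slashed}
\allowdisplaybreaks

\title{\boldmath Power Corrections to the QCD Static Force in Gradient Flow at Next-to-Next-to-Leading Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We compute the expansion of the QCD static force at distance $r$ for small flow time $t$ at order $\alpha_s^3$, one order beyond the existing calculation. In the pure gauge theory, we show that the term linear in $t$ is absent to all orders in the coupling, and that every power of $\sqrt t/r$ is absent at order $\alpha_s^2$. Power corrections set in at order $\alpha_s^3$, where we obtain the whole series in closed form. Its leading term is proportional to $t^{3/2}$ and comes from a chromoelectric polarizability that the flow induces on the Wilson line. For QCD with massless quarks, we obtain the complete order-$\alpha_s^3$ result through $t^{3/2}$, including the radiative correction to the linear term and its logarithm of $t$. These results fix the form of the zero flow time extrapolation of lattice data at short distances.}

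\begin{document}
\maketitle
\flushbottom

\section{Introduction}
\label{sec:intro}

The force between a static quark and a static antiquark can be computed both on the lattice and in perturbation theory. Its short-distance expansion is known to three loops~\cite{Fischler,Schroder,BPSV,AKS,SSS}. It does not contain the constant that carries the leading renormalon of the static potential, and this makes it well suited to determinations of the strong coupling $\alpha_s$.

On the lattice, the force can be measured from a Wilson loop with one chromoelectric field inserted~\cite{Vairo}. Gradient flow~\cite{NN,Luscher,LW} reduces the noise and the discretization errors of this observable, and it has been used in this way to determine the $\Lambda$ parameter of the pure SU(3) theory~\cite{BLMV}. Flowed Wilson loops have also been used to compute the relativistic corrections to the potential~\cite{EW}. In these studies the flow time $t$ has to be extrapolated to zero at fixed distance $r$, so one needs to know how the limit is approached.

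The flowed force was computed at next-to-leading order (NLO) by Brambilla, Chung, Vairo and Wang~\cite{BCVW}, partly in numerical form. For $n_f$ massless quarks, they found
\begin{equation}
\label{eq:known}
r^2\left[F(r;t)-F(r;0)\right]\approx \frac{\alpha_s^2C_F}{4\pi}\,8n_f\,\frac{t}{r^2}
\end{equation}
at small $t$. The gluonic terms cancel in this expression, for a reason that was left open, so the leading power of $t$ in the pure gauge theory remained unknown. The analysis of ref.~\cite{BLMV} combines the three-loop force at $t=0$ with the NLO flow-time dependence. Since then, operators built from flowed Wilson lines have been matched to the $\overline{\rm MS}$ scheme at one loop~\cite{BW} and at two loops~\cite{Wang}. Those calculations concern the leading power in $t$, at which the force needs no matching. To our knowledge, the flow-time dependence of the force has not been computed beyond NLO.

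In this work, we compute the power corrections to the force at next-to-next-to-leading order (NNLO). We expand each flowed Wilson line in local operators and use the equations of motion. This explains the cancellation in eq.~\eqref{eq:known}, and extends it to all orders in $\alpha_s$ and, at NLO, to all powers of $t$. It also reduces the NNLO problem to integrals that can be done analytically. For $n_f=0$ we obtain all power corrections at order $\alpha_s^3$; they begin with $t^{3/2}$. For $n_f>0$ we obtain the linear term and all half-integer powers. The main results are eqs.~\eqref{eq:mainYM} and~\eqref{eq:mainQCD}.

We fix our notation in section~\ref{sec:defs}, carry out the calculation in section~\ref{sec:comp}, and discuss the outcome in section~\ref{sec:summary}. The heat kernel in a plane-wave background is worked out in appendix~\ref{app:heat}, and the two-loop diagrams in appendix~\ref{app:twoloop}.

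\section{Definitions and conventions}
\label{sec:defs}

We work in Euclidean SU($N_c$) gauge theory with $n_f$ massless quarks, in $d=4-2\epsilon$ dimensions. The bare coupling $g$ is absorbed in the Hermitian field $A_\mu=A_\mu^aT^a$, so that $D_\mu=\partial_\mu-iA_\mu$ and $F_{\mu\nu}=i[D_\mu,D_\nu]$. The color factors are $C_F=(N_c^2-1)/(2N_c)$, $C_A=N_c$ and $T_F=1/2$. The gluon equation of motion is
\begin{equation}
\label{eq:eom}
D_\nu F_{\nu\mu}=j_\mu,\qquad j_\mu^a=-ig^2\sum_f\bar\psi_f\gamma_\mu T^a\psi_f .
\end{equation}
The flowed field $B_\mu$, with field strength $G_{\mu\nu}$, satisfies
\begin{equation}
\partial_tB_\mu=D_\nu G_{\nu\mu},\qquad B_\mu|_{t=0}=A_\mu ,
\end{equation}
up to a gauge-fixing term that does not affect Wilson loops~\cite{Luscher,LW}. In terms of the rectangular Wilson loop $W_{r\times T}[B]$, the potential and the force are
\begin{equation}
V(r;t)=-\lim_{T\to\infty}\frac1T\log\langle W_{r\times T}[B]\rangle,\qquad F(r;t)=\frac{\partial}{\partial r}V(r;t).
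\end{equation}
The definition through a chromoelectric insertion gives the same force~\cite{BCVW}. We write $\delta F=F(r;t)-F(r;0)$, and similarly $\delta V$, in which we drop terms independent of $r$. The symbol $\simeq$ denotes the asymptotic expansion in $\sqrt t/r$ at fixed order in the coupling. It ignores terms that vanish faster than any power, such as the tree-level correction proportional to $e^{-r^2/(8t)}$.

The coupling $\alpha_s=\alpha_s(\mu)$ is renormalized in the $\overline{\rm MS}$ scheme, with $\beta_0=\frac{11}{3}C_A-\frac23n_f$. We use the abbreviations
\begin{equation}
a_s=\frac{\alpha_s}{4\pi},\qquad L_t=\log(2\mu^2t)+\gamma_{\rm E},\qquad L_r=\log(\mu^2r^2)+2\gamma_{\rm E}-2 .
\end{equation}

The momentum-space potential $\tilde V$ depends on the momentum transfer $q=(0,\bm q)$. Polynomials in $q^2$ contribute only at $r=0$. The Fourier transform of $(-q^2)^{m-1}\log q^2$ is $-(2m-1)!/(2\pi r^{2m+1})$, so that
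\begin{equation}
\label{eq:FT}
\delta\tilde V=\frac{4\pi\alpha_sC_F}{q^2}\log q^2\sum_{m\ge1}\rho_m(-q^2t)^m
\quad\Longrightarrow\quad
r^2\delta F\simeq-\alpha_sC_F\sum_{m\ge1}\frac{(2m+1)!}{m}\,\rho_m\left(\frac t{r^2}\right)^m .
\end{equation}

\section{Computation of the static force}
\label{sec:comp}

\subsection{Expansion of the Wilson line}
\label{sec:line}

For $\sqrt t\ll r$, loop momenta are either hard, of order $1/\sqrt t$, or soft, and we use the expansion by regions in dimensional regularization~\cite{BS}. A hard subdiagram attached to neither temporal line is scaleless. One attached to both lines is a polynomial in $q$ with scaleless soft corrections, and contributes only at $r=0$. The spatial sides and the corners affect only the prefactor of $e^{-VT}$. The remaining hard subdiagrams replace each temporal line by
\begin{equation}
P\exp\left[-\int d\tau\,H\right],\qquad H=-iA_0+\delta H .
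\end{equation}
Here $\delta H$ is a sum of local, gauge-covariant operators made of unflowed fields, invariant under spatial rotations and parity. An operator of dimension $D$ has a coefficient proportional to $t^{(D-1)/2}$, up to logarithms.

As in any effective theory~\cite{Arzt}, operators that vanish by eq.~\eqref{eq:eom} can be dropped. An integration by parts in the functional integral turns such an operator into a functional derivative of the rest of the Wilson loop. On the same line, this gives $\delta^{d-1}(\bm 0)$ or one of its derivatives, which vanish in dimensional regularization. On the other line, it gives a term supported at $r=0$. There are three consequences.

First, a solution of $D_\nu F_{\nu\mu}=0$ is a fixed point of the flow. Hence, every tree-level term in $\delta H$ contains the quark current. These terms have integer powers of $t$, and the first one is $-itj_0$. For $n_f=0$, $\delta H$ vanishes at tree level.

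Second, few operators have low dimension. The unit operator gives a constant $\delta m$, which drops out of the force, and there is no operator of dimension two. At dimension three, the only gluonic operator is $D_iF_{i0}=j_0$. Chiral symmetry and parity leave the color-singlet density $\bar\psi\gamma_0\psi$ as the only other one. The latter has no tree-level coefficient and does not couple to a single gluon, so it does not contribute at NNLO. We therefore have
\begin{equation}
\label{eq:dH}
\delta H=\delta m-i\,c\,t\,j_0+O(t^{3/2}),\qquad c=1+O(\alpha_s).
\end{equation}
For $n_f=0$ no operator of dimension three is left. Thus, \emph{in the pure gauge theory the force has no term linear in $t$, to all orders in $\alpha_s$.}

Third, an operator with $n$ field strengths has a matrix element of order $\alpha_s^n$ or higher, and the matrix element of $j_0$ starts at order $\alpha_s^2$. The contributions at order $\alpha_s^3$ then fall into three classes:
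\begin{enumerate}
\item[(a)] tree-level coefficients times two-loop matrix elements;
\item[(b)] one-loop coefficients of operators with two field strengths, times two-gluon exchange;
\item[(c)] one-loop coefficients of quark bilinears, times a quark loop whose only other vertex is the current $j_0$ that couples to the other line.
\end{enumerate}
In class (c), the loop is a tensor built from $q_\mu$ and $\delta_{\mu\nu}$. Since $q_0=0$, it vanishes unless the bilinear has an odd number of time indices. The number of spatial indices is even, so the dimension of the bilinear must be odd and the power of $t$ an integer. Half-integer powers therefore come only from class (b), and do not depend on $n_f$. For $n_f=0$, class (b) is the whole answer.

We compute the one-loop coefficients with the background field method for the gradient flow, due to Suzuki~\cite{Suzuki}, in background Feynman gauge. Let $A$ be a background with $D_\nu F_{\nu\mu}=0$. At flow time $s$ we write $B=A+b+b^{(2)}+\dots$, where $b$ and $b^{(2)}$ are of first and second order in the quantum field. They obey
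\begin{gather}
\partial_sb=-\Delta b,\qquad \partial_sb^{(2)}=-\Delta b^{(2)}+R,\nonumber\\
\Delta_{\mu\nu}=-D^2\delta_{\mu\nu}+2iF_{\mu\nu},\qquad
R^a_\mu=f^{abc}\left(2b^b_\nu D_\nu b^c_\mu-b^b_\nu D_\mu b^c_\nu\right),
\end{gather}
with $\Delta$ in the adjoint representation. The two-point function of $b$ is $g^2\int_{2s}^\infty d\sigma\,K(x,y;\sigma)$, where $K$ is the kernel of $e^{-\sigma\Delta}$. Expanding the Wilson line to second order in the quantum field, we find
\begin{equation}
\label{eq:master}
\delta H=g^2\,T^aT^b\int_0^\infty d\tau\int_{2t}^\infty d\sigma\,\hat K^{ab}_{00}
-i\int_0^tds\,e^{-(t-s)\Delta}\langle R_0(s)\rangle .
\end{equation}
In $\hat K$ the points $x$ and $y$ lie on the line at time separation $\tau$, and the adjoint parallel transporter between them has been divided out. A term $K^eT^e_{\rm adj}$ in the kernel contributes $\frac12C_AK^eT^e$ to $T^aT^bK^{ab}$. Only terms of this form contribute to $R$. With $T^e_{\rm adj}$ replaced by $T^e$, they give
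\begin{equation}
\label{eq:R}
\langle R_\mu(s)\rangle=ig^2C_A\int_{2s}^\infty d\sigma\,\left[2D_\nu K_{\mu\nu}-D_\mu K_{\nu\nu}\right]_{x=y}.
\end{equation}
In the hard region we expand in the background and its momenta, and use $\int_{2t}^\infty d\sigma\,\sigma^{\lambda-1}=-(2t)^\lambda/\lambda$.

For the kernel we use the worldline representation (see ref.~\cite{Schubert} for a review),
\begin{equation}
\label{eq:worldline}
K=K_0\left\langle P\exp\int_0^1du\,\left(iA_\mu\dot X_\mu-2i\sigma F\right)\right\rangle,\qquad K_0=\frac{e^{-z^2/(4\sigma)}}{(4\pi\sigma)^{d/2}},
\end{equation}
where $z=x-y$ and $F$ is a matrix in the Lorentz indices. The path $X(u)$ has mean $y+uz$ and Gaussian fluctuations of covariance $2\sigma\delta_{\mu\nu}G$, with $G=u_2(1-u_1)$ for $u_1\ge u_2$. Writing $\gamma=u_1-u_2$ and $\int_>$ for the integral over $0<u_2<u_1<1$, we have
\begin{equation}
\label{eq:dirichlet}
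\int_>\gamma^kG^n=\frac{k!\,n!^2}{(2n+k+2)!}.
\end{equation}
Without a background, eq.~\eqref{eq:master} gives $\delta m=a_sC_F\sqrt{2\pi/t}$, in agreement with ref.~\cite{BW} up to the sign convention used there.

\subsection{Next-to-leading order}
\label{sec:nlo}

At order $\alpha_s^2$ only tree-level coefficients contribute, and they all involve the quark current. The power corrections are therefore those of the quark loop in the gluon propagator, which multiplies $e^{-2q^2t}$. Setting $\rho_m=-\frac23n_fa_s2^m/m!$ in eq.~\eqref{eq:FT}, we obtain
\begin{equation}
\label{eq:nlo}
r^2\delta F\big|_{\rm NLO}\simeq\frac23\,n_f\,\alpha_sC_Fa_s\sum_{m\ge1}\frac{2^m(2m+1)!}{m\,m!}\left(\frac t{r^2}\right)^m
=n_f\,\alpha_sC_Fa_s\left(8\frac t{r^2}+80\frac{t^2}{r^4}+\dots\right).
\end{equation}
The first term is eq.~\eqref{eq:known}. For $n_f=0$ the whole series vanishes.

We can check this on the diagrams $W_1$--$W_9$ of ref.~\cite{BCVW}. The coefficient of $\log q^2$ in a diagram is found by putting its two loop gluons on shell. With $\bar t=q^2t$, and in units of $g^4C_FC_Ae^{-2\bar t}/(16\pi^2q^2)$, the nonzero coefficients are
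\begin{gather}
W_1:\ -\tfrac53,\qquad W_2:\ -2e^{2\bar t},\qquad W_4:\ -\tfrac43(e^{\bar t}-1),\nonumber\\
W_7:\ \tfrac13(e^{\bar t}-1)^2,\qquad W_8:\ -2e^{\bar t}(e^{\bar t}-1),
\end{gather}
where each of the two flow lines in $W_7$ carries its propagator $e^{-(t-s)q^2}$. The sum is $-\frac{11}3e^{2\bar t}$, so the gluonic logarithm is indeed independent of $t$.

\subsection{Next-to-next-to-leading order: gluonic operators}
\label{sec:gluon}

We now compute class (b). Consider an operator on the quark line, at $\bm x=\bm 0$, that emits two gluons of energies $\pm\omega$. They can reach the antiquark line, whose generators we call $\bar T^a$, in either time order. The anticommutator $\{\bar T^c,\bar T^d\}$ then comes with $\delta(\omega)$. The commutator comes with the principal value of $1/\omega$, and combines with the three-gluon vertex. We treat the two color structures in turn.

\paragraph{Symmetric color.}
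Because of the $\delta(\omega)$, the matrix element is the value of the operator in the Coulomb field $A_0^c=i\alpha_s\bar T^c/|\bm x-\bm r|$, with the generators symmetrized. It is thus enough to evaluate eq.~\eqref{eq:master} to second order in a commuting, static and harmonic background $A_0=\phi(\bm x)$. We choose the gauge $\phi(\bm 0)=0$. The term $R$ does not contribute.

At second order $K_{00}$ is even in $\tau$, so the $\tau$ integral gives one half of the zero-frequency kernel. At zero frequency $-D^2=-\bm\nabla^2+\phi^2$, and therefore
\begin{equation}
\int_0^\infty d\tau\,\hat K_{00}\Big|_{\phi^2}=\frac{1}{2(4\pi\sigma)^{3/2}}
\left\langle-\sigma\int_0^1du\,\phi^2(\bm X)+4\sigma^2\int_>\bm\nabla\phi(\bm X_1)\cdot\bm\nabla\phi(\bm X_2)\right\rangle ,
\end{equation}
where $\bm X_i=\bm X(u_i)$. For a harmonic function, self-contractions vanish. Hence $\langle\phi(\bm X_1)\phi(\bm X_2)\rangle=\sum_{n\ge1}(2\sigma G)^nI_n/n!$, where $I_n=(\partial_{i_1}\cdots\partial_{i_n}\phi)^2$ at the origin. Using eq.~\eqref{eq:dirichlet}, the average becomes
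\begin{equation}
\label{eq:static}
\sum_{n\ge1}2^n\sigma^{n+1}I_n\left[-\frac{n!}{(2n+1)!}+\frac{2(n-1)!}{(2n)!}\right]
=\sum_{n\ge1}2^n\sigma^{n+1}I_n\,\frac{(n-1)!\,(3n+2)}{(2n+1)!}.
\end{equation}
For the function $1/|\bm x-\bm r|$ we have $I_n=2^{-n}(\bm\nabla^2)^nr^{-2}=(2n)!/(2^nr^{2n+2})$. This is multiplied by $(i\alpha_s)^2$ and by the color factor
\begin{equation}
\frac1{2N_c}f^{ace}f^{bde}\,{\rm tr}\left(T^aT^b\{T^c,T^d\}\right)=\frac{C_FC_A^2}{8}.
\end{equation}
Integrating over $\sigma$ and adding the equal contribution of the antiquark line, we obtain
\begin{equation}
\label{eq:Vhalf}
\delta V\big|_{\rm sym}\simeq\frac{\alpha_s^3C_FC_A^2}{8\sqrt\pi}\sum_{n\ge1}\frac{(n-1)!\,(3n+2)}{(2n+1)^2}\,\frac{(2t)^{n+1/2}}{r^{2n+2}}.
\end{equation}

The first term can be checked with the exact heat kernel in a constant field. Let $w$ be $\sigma$ times an adjoint eigenvalue of the field strength. An electric field multiplies $\int d\tau\,\hat K_{00}$ by
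\begin{equation}
\left(\frac{\tanh w}{w}\right)^{1/2}\frac{w\cosh2w}{\sinh w}=1+\frac53w^2+\dots,
\end{equation}
which agrees with the $n=1$ term of eq.~\eqref{eq:static}. A magnetic field multiplies it by $w/\sinh w=1-w^2/6+\dots$. The gluonic operator of dimension four is thus
\begin{equation}
\label{eq:pol}
\delta H\big|_{D=4}=-\frac{a_s}{9}\sqrt{2\pi}\,t^{3/2}f^{ace}f^{bde}\,T^aT^b\left(20F^c_{0i}F^d_{0i}-F^c_{ij}F^d_{ij}\right).
\end{equation}
Its two terms are the chromoelectric and chromomagnetic polarizabilities of the flowed line.

\paragraph{Antisymmetric color.}
Here the matrix element is a one-loop integral, of which we need only the coefficient of $\log q^2$. As in the dispersive treatment of two-photon forces~\cite{FS}, it is fixed by on-shell amplitudes. We take two gluons with $k_1^2=k_2^2=0$, $k_1+k_2=q$ and $k_{10}=-k_{20}=\omega$, color matrices $X_1$ and $X_2$, and polarizations satisfying $e_i\cdot k_i=e_{i0}=0$. The two gauge-invariant structures are
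\begin{equation}
{\cal E}=\omega^2\,e_1\cdot e_2,\qquad {\cal G}=\tfrac12q^2\,e_1\cdot e_2-(e_1\cdot q)(e_2\cdot q).
\end{equation}
In appendix~\ref{app:heat} we show that the coefficient of $[X_1,X_2]$ in $H$ is
\begin{equation}
\label{eq:h}
h=-\frac{2i\,{\cal E}}{\omega q^2}-i\,a_sC_A\,\omega\left(c_E\,{\cal E}+c_G\,{\cal G}\right).
\end{equation}
The first term is the tree amplitude. With $m=j+n+2$ in the double sums, the one-loop coefficients are
\begin{align}
c_E&=4\sum_{j,n\ge0}\frac{(2t)^m\,j!\,n!}{m\,(2m+1)!}\left[2m(2m+1)-2(j+1)(n+1)\right](-4\omega^2)^j(-q^2)^n,\label{eq:cE}\\
c_G&=4\sum_{j,n\ge0}\frac{(2t)^m\,j!\,n!}{m\,(2m+1)!}(n+1)^2(-4\omega^2)^j(-q^2)^n
-8\sum_{m\ge2}\frac{t^m(-q^2)^{m-2}}{m!}\sum_{k=1}^{m-1}\frac{2^kk!^2}{(2k+3)!}.\label{eq:cG}
\end{align}

The color factor of the exchange is $C_AC_F$, so the potential has the same logarithm as
\begin{equation}
-\frac{g^4C_AC_F}{2}\int\frac{d^dk_1}{(2\pi)^d}\,\frac{1}{k_1^2k_2^2}\sum_{\rm pol}h(k_1,k_2)\,h(-k_1,-k_2).
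\end{equation}
The logarithmic part of this integral is $-\log q^2/(16\pi^2)$ times the angular average of the numerator on the cut. There $\omega^2=-q^2\eta^2/4$, with $\eta$ uniformly distributed between $0$ and $1$. Summing with the projectors $\delta_{ab}-k_ak_b/\bm k^2$ gives
\begin{equation}
\sum_{\rm pol}{\cal E}^2=2\omega^4+\omega^2q^2+\frac{q^4}4=\frac{q^4}{8}\left(\eta^4-2\eta^2+2\right),\qquad
\sum_{\rm pol}{\cal E}{\cal G}=-\frac{q^4}4 .
\end{equation}
As a check of the normalization, the square of the tree amplitude gives $4\pi\alpha_sC_Fa_s\log q^2/q^2$ times
\begin{equation}
2C_A\int_0^1d\eta\left(1-\frac{\eta^2}2-\frac1{\eta^2}\right)=\frac{11}3C_A ,
\end{equation}
where the eikonal prescription selects the finite part of the integral. This is the gluonic part of $\beta_0$. The two interference terms have no singularity at $\eta=0$, and give
\begin{equation}
\label{eq:Vint}
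\delta\tilde V\big|_{\rm antisym}=\frac{4\pi\alpha_sC_F}{q^2}\,(a_sC_A)^2\log q^2\;\frac{q^4}4\int_0^1d\eta\left[c_E\left(\eta^4-2\eta^2+2\right)-2c_G\right].
\end{equation}
This has the form of eq.~\eqref{eq:FT} and starts at order $t^2$.

\subsection{Next-to-next-to-leading order: the light-quark current}
\label{sec:quark}

The term linear in $t$ requires the coefficient $c$ of eq.~\eqref{eq:dH} at one loop, and the matrix element of $j_0$ at two loops.

To obtain $c$, we add a background quark field and work to first order in a constant current $j_\mu$. The two-point function of $b$ changes in three ways.
\begin{enumerate}
\item Equation~\eqref{eq:worldline} at first order in the background gives $\hat K=K_0(1+i\sigma z\cdot j/6-2i\sigma F)$, with $F$ taken at the midpoint.
\item The background now flows, as $A+sj$. This multiplies the propagator of momentum $k$ by $1+2s^2k\cdot j$, and the parallel transporter by $1+is\,z\cdot j$.
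\item The gluon can scatter off the background quark. This adds
\begin{equation}
\Sigma_{\mu\nu}=-\frac{k_\mu j_\nu+k_\nu j_\mu-\delta_{\mu\nu}\,k\cdot j}{k^2}
\end{equation}
to its inverse propagator. There is also a term antisymmetric in $\mu\nu$ and symmetric in color, which drops out of eq.~\eqref{eq:master}.
\end{enumerate}
Under the $\sigma$ integral $k_\mu$ becomes $iz_\mu/(2\sigma)$, so the kernel is replaced by
\begin{equation}
\label{eq:Kj}
\frac{\hat K_{\mu\nu}}{K_0}=\delta_{\mu\nu}\left[1+iz\cdot j\left(\frac\sigma6+\frac{s^2}\sigma-s\right)\right]-2i\sigma F_{\mu\nu}
+i\frac{(\sigma-2s)^2}{4\sigma}\left(z_\mu j_\nu+z_\nu j_\mu-\delta_{\mu\nu}z\cdot j\right).
\end{equation}
The first term of eq.~\eqref{eq:master} is then
\begin{equation}
\frac i2g^2C_Aj_0\int_{2t}^\infty\frac{d\sigma}{(4\pi\sigma)^{d/2}}\left(\frac56\sigma^2-4t\sigma+4t^2\right)
=-itj_0\,a_sC_Ae^{\epsilon L_t}\left(-\frac2\epsilon-\frac16\right),
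\end{equation}
and eq.~\eqref{eq:R} gives
\begin{equation}
\langle R_\mu(s)\rangle=-g^2C_Aj_\mu\int_{2s}^\infty\frac{d\sigma}{(4\pi\sigma)^{d/2}}\left[\frac{7d+22}{12}\sigma+2d\left(\frac{s^2}\sigma-s\right)\right].
\end{equation}
The integral of this expression over $s$ is $tj_\mu\,a_sC_Ae^{\epsilon L_t}\left(\frac{25}{6\epsilon}-\frac73\right)$. The bare coefficient is therefore
\begin{equation}
\label{eq:c}
c=1+a_sC_A\left(\frac{13}{6\epsilon}+\frac{13}6L_t-\frac52\right)+O(\alpha_s^2).
\end{equation}

The pole agrees with the anomalous dimension of the Darwin operator in heavy-quark effective theory~\cite{BM}. The finite part can be checked in ordinary Feynman gauge, using the small-$\bar t$ expansions of $W_4$, $W_6$ and $W_9$ in ref.~\cite{BCVW}. After we remove from $W_4$ its soft part, $\frac43\bar t\,[1/\epsilon+\frac{13}6+\log(\mu^2/q^2)]$, these diagrams contribute $\frac2{3\epsilon}-\frac94$ per line to the bracket in eq.~\eqref{eq:c}, at $L_t=0$. The term with $\Sigma$ is the same in both gauges and contributes $\frac3{2\epsilon}-\frac14$. The sum is again $\frac{13}{6\epsilon}-\frac52$.

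We turn to the matrix element. Let $\hat a=g^2(4\pi)^{-d/2}e^{-\epsilon\gamma_{\rm E}}(q^2)^{-\epsilon}$, and let
\begin{equation}
\Pi_f=-\frac23n_f\,\hat a\left(\frac1\epsilon+\frac53+O(\epsilon)\right)
\end{equation}
be the quark loop in the gluon propagator. The insertions on the two lines give $\delta\tilde V=2t\,g^2C_F\,c\,(\Pi_f+M)$, where the two-loop term, computed in appendix~\ref{app:twoloop}, is
\begin{equation}
\label{eq:M}
M=\Pi_f^2+\Pi_f\,\hat a\left[C_A\left(\frac{31}{12\epsilon}+\frac52\right)+\frac32C_F+O(\epsilon)\right].
\end{equation}
We go to position space in $d-1$ dimensions, with
\begin{equation}
\int\frac{d^{d-1}\bm q}{(2\pi)^{d-1}}\frac{e^{i\bm q\cdot\bm r}}{(q^2)^\lambda}=\frac{\Gamma(\frac32-\epsilon-\lambda)}{4^\lambda\pi^{3/2-\epsilon}\,\Gamma(\lambda)}\,r^{2\lambda+2\epsilon-3}.
\end{equation}
This vanishes at $\lambda=0$, so only the poles of $M$ are needed. Comparing $\lambda=2\epsilon$ with $\lambda=\epsilon$, we see that the extra factor $\hat a$ in $M$ becomes $2a_s(1+\epsilon L_r)$. The renormalization of the overall factor $g^4$ adds $-2\beta_0a_s/\epsilon$. The relative correction to the NLO term is thus $a_s$ times
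\begin{equation}
C_A\left(\frac{13}{6\epsilon}+\frac{13}6L_t-\frac52\right)
+2(1+\epsilon L_r)\left[C_A\left(\frac{31}{12\epsilon}+\frac52\right)+\frac32C_F-n_f\left(\frac2{3\epsilon}+\frac{10}9\right)\right]-\frac{2\beta_0}\epsilon .
\end{equation}
The poles cancel, which is a check on both the hard and the soft calculation. We obtain
\begin{equation}
\label{eq:Vlin}
\delta V\big|_{O(t)}=-\frac83n_f\,\alpha_sC_Fa_s\frac t{r^3}\left\{1+a_s\left[2\beta_0L_r+\frac{13}6C_A(L_t-L_r)+\frac52C_A+3C_F-\frac{20}9n_f\right]\right\}.
\end{equation}

\subsection{Results in position space}
\label{sec:results}

In the pure gauge theory, eqs.~\eqref{eq:Vhalf} and~\eqref{eq:Vint} contain all power corrections through order $\alpha_s^3$. Differentiating the first and applying eq.~\eqref{eq:FT} to the second, we find
\begin{equation}
\label{eq:mainYM}
r^2\delta F\big|_{n_f=0}\simeq-\alpha_sC_F\left(\frac{\alpha_sC_A}{4\pi}\right)^2\left[\sum_{n\ge1}h_n\left(\frac t{r^2}\right)^{n+1/2}+\sum_{m\ge2}f_m\left(\frac t{r^2}\right)^m\right]+O(\alpha_s^4),
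\end{equation}
where
\begin{align}
h_n&=\pi\sqrt{2\pi}\;\frac{2^{n+2}(n+1)(3n+2)\,(n-1)!}{(2n+1)^2},\\
f_m&=\frac{2^m}{m^2}\sum_{j+n=m-2}(-1)^jj!\,n!\left\{\left[2m(2m+1)-2(j+1)(n+1)\right]w_j-\frac{2(n+1)^2}{2j+1}\right\}\nonumber\\
&\quad+\frac{4\,(2m+1)!}{m\,m!}\sum_{k=1}^{m-1}\frac{2^kk!^2}{(2k+3)!},
\end{align}
and $w_j=\frac1{2j+5}-\frac2{2j+3}+\frac2{2j+1}$. The first coefficients, in increasing powers of $\sqrt t$, are
\begin{equation}
h_1=\frac{80}9\pi\sqrt{2\pi}\approx70.0,\quad f_2=\frac{138}5,\quad h_2=\frac{384}{25}\pi\sqrt{2\pi}\approx121.0,\quad f_3=\frac{16904}{315}.
\end{equation}
The series is asymptotic, as is the one in eq.~\eqref{eq:nlo}.

With massless quarks, the terms with coefficients $h_n$ are unchanged. Differentiating eq.~\eqref{eq:Vlin} and adding the first of them, we obtain
\begin{align}
\label{eq:mainQCD}
r^2\delta F&\simeq\frac{\alpha_s^2C_F}{4\pi}\,8n_f\frac t{r^2}\left\{1+\frac{\alpha_s}{4\pi}\left[2\beta_0L_r+\frac{13}6C_A(L_t-L_r)-\frac{17}{18}C_A+3C_F-\frac43n_f\right]\right\}\nonumber\\
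&\quad-\frac{5\sqrt{2\pi}}{9\pi}\,\alpha_s^3C_FC_A^2\,\frac{t^{3/2}}{r^3}+O\!\left(\frac{t^2}{r^4}\right)+O(\alpha_s^4),
\end{align}
where $L_t-L_r=\log(2t/r^2)+2-\gamma_{\rm E}$. The dependence on $\mu$ cancels to this order.

The logarithm of $t/r^2$ is the running of $c$ between the two scales of the problem. Let $\mu_r$ and $\mu_t$ be the scales at which $L_r$ and $L_t$ vanish. The leading logarithms are summed by setting $\mu=\mu_r$, removing the term with $L_t-L_r$, and multiplying the first line of eq.~\eqref{eq:mainQCD} by
\begin{equation}
\left[\frac{\alpha_s(\mu_t)}{\alpha_s(\mu_r)}\right]^{13C_A/(6\beta_0)} .
\end{equation}

To illustrate the size of the corrections, we take $N_c=3$ and $\alpha_s(\mu_r)=0.25$. For $n_f=4$ and $t/r^2=0.02$, the square bracket in eq.~\eqref{eq:mainQCD} is about $-16$, so the NNLO term lowers the linear correction by about $30\%$. For $n_f=0$, eq.~\eqref{eq:mainYM} lowers the force by about $0.03\%$ at $t/r^2=0.01$ and $0.08\%$ at $t/r^2=0.02$. It exceeds the exponentially small tree-level correction for $t/r^2\lesssim0.014$.

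\section{Summary and discussion}
\label{sec:summary}

We have determined how the static force in gradient flow approaches its zero flow time limit at order $\alpha_s^3$. The flow leaves classical solutions unchanged, so at tree level it modifies a Wilson line only through the light-quark current. This is the origin of the factor $n_f$ in the NLO result of ref.~\cite{BCVW}. It implies that the pure gauge theory has no power corrections at NLO. The absence of a gluonic operator of dimension three further excludes a linear term at any order.

At one loop the flowed line acquires couplings to two field strengths. In the pure gauge theory they produce the series~\eqref{eq:mainYM}, whose leading term scales as $t^{3/2}$ and has no counterpart at NLO. With light quarks, the linear term receives the sizable correction shown in eq.~\eqref{eq:mainQCD}, and is multiplied by a power of $\alpha_s(\mu_t)$ as $t\to0$.

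Two kinds of terms at order $\alpha_s^3$ are not covered by our calculation. One is the $n_f$-dependent part of the integer powers $t^m$ with $m\ge2$. The other consists of the terms that vanish faster than any power of $\sqrt t/r$. These can matter once $\sqrt{8t}$ is a sizable fraction of $r$, and obtaining them requires the two-loop calculation at finite flow time.

For lattice studies, our terms can be added to the full NLO function of ref.~\cite{BCVW} in fits such as those of ref.~\cite{BLMV}. Quenched data in the continuum limit should be extrapolated with a leading power $t^{3/2}$ rather than $t$, once the exponentially small terms have been accounted for. The coefficients in eqs.~\eqref{eq:pol} and~\eqref{eq:c} are properties of a single line. They therefore apply also to hybrid static energies and to static-light hadrons, where the matrix elements are nonperturbative.

\appendix

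\section{Heat kernel in a plane-wave background}
\label{app:heat}

To order $X_1X_2$, the solution of $D_\nu F_{\nu\mu}=0$ in Lorenz gauge is
\begin{gather}
A_\mu=e_{1\mu}X_1e^{ik_1\cdot x}+e_{2\mu}X_2e^{ik_2\cdot x}+A^{(2)}_\mu[X_1,X_2]e^{iq\cdot x},\nonumber\\
q^2A^{(2)}_\mu=2(e_1\cdot q)e_{2\mu}-2(e_2\cdot q)e_{1\mu}+(e_1\cdot e_2)(k_1-k_2)_\mu .
\end{gather}
The tree amplitude in eq.~\eqref{eq:h} is $-iA_0^{(2)}$. No poles in $\epsilon$ arise below, so we set $d=4$.

We insert this field in eq.~\eqref{eq:worldline}, with $z=(\tau,\bm0)$. The terms of first order in $\hat K_{00}$ vanish. At second order, the two plane waves produce the factor $e^{\pm i\omega\tau\gamma}e^{-\sigma q^2G}$, with the sign set by their ordering. The coefficient of $[X_1,X_2]$ in $\hat K_{00}$ is $K_0Y$, where
\begin{align}
\label{eq:Y}
Y&=\frac{2i\omega\tau}{q^2}\,e_1\cdot e_2\int_0^1du\left(e^{-\sigma q^2u(1-u)}-1\right)\nonumber\\
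&\quad+i\int_>\sin(\omega\tau\gamma)\,e^{-\sigma q^2G}\left[2\sigma\,e_1\cdot e_2-4\sigma^2G\,(e_1\cdot q)(e_2\cdot q)+4\sigma^2{\cal E}\right].
\end{align}
The first line comes from $A^{(2)}$ and the parallel transporter. In the square bracket, the first two terms come from two insertions of $A\cdot\dot X$, and the last from two insertions of $F$.

We expand in $\omega$ and $q^2$, and use eq.~\eqref{eq:dirichlet} together with $\int_0^\infty d\tau\,\tau^{2j+1}e^{-\tau^2/(4\sigma)}=2\sigma j!\,(4\sigma)^j$. After we eliminate $(e_1\cdot q)(e_2\cdot q)$ in favor of $\cal G$, the terms proportional to $\omega\,e_1\cdot e_2$ cancel, as gauge invariance requires. With $m=j+n+2$, what remains is
\begin{align}
\int_0^\infty d\tau\,e^{-\frac{\tau^2}{4\sigma}}\,Y&=8i\sigma^3\omega\sum_{j,n\ge0}\frac{j!\,n!}{(2m+1)!}(-4\sigma\omega^2)^j(-\sigma q^2)^n\nonumber\\
&\quad\times\left\{\left[2m(2m+1)-2(j+1)(n+1)\right]{\cal E}+(n+1)^2{\cal G}\right\}.
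\end{align}
The first term of eq.~\eqref{eq:master} is $-\frac12a_sC_A\int_0^{2t}d\sigma/\sigma^2$ times this expression. It gives eq.~\eqref{eq:cE} and the first sum in eq.~\eqref{eq:cG}.

For the second term we split $K_{\mu\nu}=\delta_{\mu\nu}O+S^{(1)}_{\mu\nu}+S^{(2)}_{\mu\nu}$ according to the number of insertions of $F$. In an on-shell background $e^{-\sigma\Delta}D=De^{\sigma D^2}$. At coincident points this implies $D_\nu K_{\mu\nu}={\cal D}_\nu K_{\mu\nu}+D_\mu O$, where $\cal D$ is the covariant derivative of the diagonal $K(x,x)$. The bracket in eq.~\eqref{eq:R}, for $\mu=0$, becomes
\begin{equation}
\label{eq:J}
-2D_0O+2{\cal D}_\nu\left(S^{(1)}_{0\nu}+S^{(2)}_{0\nu}\right)-D_0S^{(2)}_{\nu\nu}.
\end{equation}
We define $\langle f\rangle_>=\int_>f\,e^{-\sigma q^2G}$ and $F_{i\,\mu\nu}=i(k_{i\mu}e_{i\nu}-k_{i\nu}e_{i\mu})$, and omit the factor $(4\pi\sigma)^{-2}[X_1,X_2]$. The diagonal terms are
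\begin{align}
S^{(1)}&=-2i\sigma\left(1-\sigma q^2\langle u_2\rangle_>\right)F^{(2)}-4i\sigma^2\langle u_2\rangle_>\left[(e_1\cdot q)F_2-(e_2\cdot q)F_1\right],\nonumber\\
S^{(2)}&=-2\sigma^2\langle1\rangle_>\left(F_1F_2-F_2F_1\right),
\end{align}
where $F^{(2)}$ is the second-order field strength, for which $iq_\nu F^{(2)}_{0\nu}=2\omega\,e_1\cdot e_2$. The term $-2i\sigma F$ has zero covariant divergence. The two time derivatives follow from the terms linear in $\tau$, as in eq.~\eqref{eq:Y}, with ${\rm tr}\,F_1F_2=2{\cal G}$. We find
\begin{align}
D_0O&=4i\sigma^2\omega{\cal G}\,\langle\gamma G\rangle_>, &
{\cal D}_\nu S^{(1)}_{0\nu}&=8i\sigma^2\omega{\cal G}\,\langle u_2\rangle_>,\nonumber\\
D_0S^{(2)}_{\nu\nu}&=-8i\sigma^2\omega{\cal G}\,\langle\gamma\rangle_>, &
{\cal D}_\nu S^{(2)}_{0\nu}&=-4i\sigma^2\omega{\cal G}\,\langle1\rangle_> .
\end{align}
Since $\langle1\rangle_>=2\langle u_2\rangle_>+\langle\gamma\rangle_>$, only the first term of eq.~\eqref{eq:J} survives. On the second-order term $\Delta$ reduces to $q^2$, so the contribution to $c_G$ is
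\begin{equation}
-8\int_0^tds\,e^{-(t-s)q^2}\int_0^{2s}d\sigma\,\langle\gamma G\rangle_> .
\end{equation}
Its expansion in $t$ is the second sum in eq.~\eqref{eq:cG}.

\section{Two-loop matrix element of the current}
\label{app:twoloop}

We use ordinary Feynman gauge and keep the color factors that remain in the logarithm of the Wilson loop. The diagrams for $M$ are obtained from those of the unflowed potential in which a gluon of momentum $k$ joins the quark line directly to a light-quark loop. They are multiplied by $k^2/q^2$ and normalized to one-gluon exchange. Loop corrections confined to one static line are scaleless. We are left with
\begin{equation}
\label{eq:Msum}
M=\Pi_f\left(\Pi_f+\Pi_g\right)+M_1+M_2+M_3+M_4 ,
\end{equation}
where $\Pi_g=C_A\hat a\left(\frac5{3\epsilon}+\frac{31}9\right)$ is the gluon and ghost loop. The other terms are:
\begin{itemize}
\item $M_1$: the two-loop self-energy diagrams with both external legs on the quark loop;
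\item $M_2$: a quark bubble at the current, whose gluon enters a crossed ladder or a three-gluon vertex;
\item $M_3$: a quark triangle at the current, whose two gluons go to the antiquark line, either directly or through a three-gluon vertex;
\item $M_4$: a quark triangle at the current, with one gluon going to each line.
\end{itemize}

With $\int_k=\int d^dk/(2\pi)^d$ and $\delta=d/2+n$, Schwinger parametrization gives
\begin{align}
g^2\int_k\frac{k_0^{2n}}{(k^2)^\lambda(k-q)^2}&=\hat a\,(q^2)^{n+1-\lambda}J(n,\lambda),\nonumber\\
J(n,\lambda)&=e^{\epsilon\gamma_{\rm E}}\frac{\Gamma(n+\frac12)}{\Gamma(\frac12)}\,\frac{\Gamma(\delta-\lambda)\Gamma(\delta-1)\Gamma(\lambda+1-\delta)}{\Gamma(\lambda)\Gamma(2\delta-\lambda-1)} .
\end{align}
For $n=-1$, $k_0^{-2}$ stands for $(k_0+i0)^{-2}$. Up to terms of order $\epsilon$, we need
\begin{gather}
J(0,1+\epsilon)=\frac1{2\epsilon}+\frac32,\qquad J(0,\epsilon)=-\frac14,\qquad J(1,1+\epsilon)=-\frac1{24\epsilon}-\frac3{16},\nonumber\\
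J(-1,1+\epsilon)=\frac3\epsilon,\qquad J(-1,\epsilon)=\frac1\epsilon .
\end{gather}

\paragraph{\boldmath Diagrams $M_1$.}
The diagrams with a quark self energy have color factor $C_F$, which multiplies
\begin{equation}
8T_Fn_f\hat a^2\left(\frac1\epsilon+1\right)\left[2J(1,1+\epsilon)-\frac12J(0,\epsilon)+\frac12J(0,1+\epsilon)\right]=-\Pi_f\hat a\left(\frac1\epsilon+\frac73\right).
\end{equation}
The vertex diagram has color factor $C_F-C_A/2$. The sum of the $C_F$ terms is the two-loop QED vacuum polarization, whose pole is $-2C_FT_Fn_f\hat a^2/\epsilon=\frac32C_F\Pi_f\hat a$. Hence,
\begin{equation}
M_1=\Pi_f\hat a\left[\frac32C_F-C_A\left(\frac1{2\epsilon}+\frac{23}{12}\right)\right].
\end{equation}

\paragraph{\boldmath Diagrams $M_2$.}
The current and the bubble supply the factor $\Pi_f(k^2)(\delta_{0\mu}-k_0k_\mu/k^2)$. The three-gluon vertex vanishes when all its indices are temporal, so only the longitudinal term contributes to it. Adding the crossed ladder, we have
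\begin{align}
M_2&=g^2C_A\int_k\frac{\Pi_f(k^2)}{(k-q)^2}\left[\frac{1-k_0^2/k^2}{(k_0+i0)^2}+\frac{k_0^2+q^2}{k^2q^2}\right]\nonumber\\
&=\Pi_f\hat aC_A\left[J(-1,\epsilon)+J(1,1+\epsilon)\right]=\Pi_f\hat aC_A\left(\frac{23}{24\epsilon}-\frac3{16}\right).
\end{align}

\paragraph{\boldmath Diagrams $M_3$.}
These diagrams appear twice in the unflowed potential, so their poles follow from its renormalizability. We write the bare potential as $-g^2C_F(1+v_1+v_2)/q^2$, with~\cite{Fischler}
\begin{equation}
v_1=\Pi_f+C_A\hat a\left(\frac{11}{3\epsilon}+\frac{31}9\right).
\end{equation}
It is finite after coupling renormalization only if $v_2=v_1^2+\beta_1\hat a^2/(2\epsilon)+O(\epsilon^0)$. Here $\beta_1=\frac{34}3C_A^2-(\frac{20}3C_A+4C_F)T_Fn_f$~\cite{Caswell,Jones}. The $n_f$-dependent part of $v_2$ is thus
\begin{equation}
\Pi_f^2+\Pi_f\hat a\left[C_A\left(\frac{22}{3\epsilon}+\frac{62}9+\frac52\right)+\frac32C_F\right]=\Pi_f^2+2\Pi_f\Pi_g+M_1+2M_3+N ,
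\end{equation}
where the right-hand side is the sum of the diagrams, and $N$ collects the one-loop diagrams with a bubble inserted in a loop gluon.

The longitudinal part of the bubble cancels in $N$, because the one-loop potential is gauge independent. What remains is the gluon loop, with numerator $(4d-6)k_0^2+k^2+(k-q)^2+4q^2$, and the crossed ladder:
\begin{align}
N&=\Pi_f\hat aC_A\left[(4d-6)J(1,1+\epsilon)+J(0,\epsilon)+4J(0,1+\epsilon)+J(-1,1+\epsilon)\right]\nonumber\\
&=\Pi_f\hat aC_A\left(\frac{55}{12\epsilon}+\frac{101}{24}\right).
\end{align}
Solving for $M_3$ gives
\begin{equation}
M_3=\Pi_f\hat aC_A\left(-\frac1{24\epsilon}+\frac5{48}\right).
\end{equation}

\paragraph{\boldmath Diagrams $M_4$.}
With $S(l)=\slashed l/l^2$, we have
\begin{equation}
M_4=\frac{g^4C_AT_Fn_f}{q^2}\int_k\frac1{k_0\,(k-q)^2}\int_l{\rm tr}\left[\gamma_0S(l+k)\gamma_0S(l+k-q)\gamma_0S(l)\right].
\end{equation}
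We give $S(l)$ the Feynman parameter $x$, and the other two propagators $\bar x\xi$ and $\bar x(1-\xi)$, where $\bar x=1-x$. We also set $K=k-(1-\xi)q$, $m^2=\xi(1-\xi)q^2$ and $\Lambda=\bar x(xK^2+m^2)$. The $l$ integral is then $4k_0(4\pi)^{-d/2}\Gamma(1+\epsilon)\int_0^1d\xi\,{\cal T}$, with
\begin{equation}
{\cal T}=\int_0^1dx\,\bar x\left\{\frac{1-\epsilon}\epsilon\,\frac{1-3x}{\Lambda^{\epsilon}}+\frac{\bar x}{\Lambda^{1+\epsilon}}\left[x^2(3K^2-4k_0^2)+2x(1-2\xi)K\cdot q-m^2\right]\right\}.
\end{equation}
The factor $k_0$ cancels the static propagator, and $\cal T$ is finite at $\epsilon=0$. The poles of $M_4$ therefore come only from large $K$. There the regions $x\sim1$ and $x\sim m^2/K^2$ give, respectively, the two terms of
\begin{equation}
\label{eq:Texp}
{\cal T}=(K^2)^{-\epsilon}\left[\frac23\left(1-\frac{k_0^2}{K^2}\right)+(1-2\xi)\frac{K\cdot q}{K^2}+\frac{m^2}{K^2}\left(\frac2\epsilon+\frac32\right)\right]-\frac2\epsilon\,\frac{(m^2)^{1-\epsilon}}{K^2}+\dots,
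\end{equation}
where the term $m^2/K^2$ has already been averaged over directions.

We multiply by $1/(K-\xi q)^2$, average over directions and integrate over $\xi$. The coefficient of $q^2/K^4$ is $\bar h\,(K^2)^{-\epsilon}+\bar s\,(q^2)^{-\epsilon}$, with
\begin{equation}
\bar h=\frac1{54}-\frac1{12}+\left(\frac1{3\epsilon}+\frac14\right)=\frac1{3\epsilon}+\frac5{27},\qquad \bar s=-\frac1{3\epsilon}-\frac59 .
\end{equation}
The integral over $K^2>q^2$ gives
\begin{equation}
M_4=4T_Fn_fC_A\hat a^2(1+\epsilon)\left(\frac{\bar h}{2\epsilon}+\frac{\bar s}\epsilon\right)=\Pi_f\hat aC_A\left(\frac1{2\epsilon}+\frac{19}{18}\right).
\end{equation}
Inserting $M_1$--$M_4$ in eq.~\eqref{eq:Msum}, we obtain eq.~\eqref{eq:M}.

We have made two further checks. First, we have evaluated $M_4$ with the $k$ integration done first, using Gegenbauer polynomials. In units of $T_Fn_fC_A\hat a^2$, the part in which the static propagator cancels gives $-\frac2{3\epsilon^2}-\frac{10}{3\epsilon}$ and the remainder gives $\frac{22}{27\epsilon}$, which reproduces the result above.

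Second, the part of $M_3$ in which both gluons end directly on the antiquark line follows from the leading term of eq.~\eqref{eq:Texp}, and equals $-\frac38\Pi_f\hat aC_A$. Subtracting it isolates the self-energy part of $M_3$. The longitudinal part of the bubble adds $\Pi_f\hat aC_A(\frac1{4\epsilon}-\frac98)$ to the gluon loop. With these pieces, the $C_An_f$ term of the two-loop gluon self energy is $-C_AT_Fn_f\hat a^2\left(\frac5{3\epsilon^2}+\frac{101}{18\epsilon}\right)$. This is the value required by the known gluon field renormalization constant, quoted for instance in ref.~\cite{Wang}.

\end{document}
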